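# De Branges' theorem in $L^p(\mu)$ for arbitrary measures, and an explicit weight in Bakan's representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakan proved that polynomials are dense in $L^p(\mu)$ if and only if $d\mu=w^p\,d\nu$ for some finite measure $\nu$ and some weight $w$ for which Bernstein's approximation problem is solvable. We remove the unknown weight from this theorem. For every measure on $\mathbb R$ with finite moments and every $0<p<\infty$, we prove an exact de Branges criterion that involves only the $\mu$-masses of intervals. We also give a local formula for $w^p$, independent of $p$. It yields Bakan's representation unless the support of $\mu$ is the zero set of a Hamburger entire function.

## 1. Known results and new results

Throughout, $\mu$ is a positive Borel measure on $\mathbb R$ with all moments finite, and $E=\operatorname{supp}\mu$. Function spaces are real, and $\mathcal P$ is the space of real polynomials. We take $0<p<\infty$, and put $q=p/(p-1)$ for $p>1$ and $q=\infty$ for $p\le1$. We write
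$$\langle x\rangle=1+|x|,\qquad I(x,r)=[x-r,x+r],\qquad \|f\|_p=\Big(\int|f|^p\,d\mu\Big)^{1/p},\qquad 1/0=\infty .$$

A *weight* is an upper semicontinuous function $w\ge0$ such that $\langle x\rangle^nw$ is bounded for every $n$. The space $C^0_w$ consists of the continuous $f$ with $wf\to0$ at infinity. Its seminorm is $\|f\|_w=\sup w|f|$.

The *Hamburger class* $\mathcal H$ consists of the real transcendental entire functions $B$ of zero exponential type whose zeros are real and simple and satisfy $|\lambda|^n/|B'(\lambda)|\to0$ for every $n$. The zero set is denoted by $\Lambda_B$.

### Previous work

**Theorem A** (de Branges [dB]; for semicontinuous weights, Sodin and Yuditskii [SY]). *Let $w$ be a weight. Then $\mathcal P$ is not dense in $C_w^0$ if and only if some $B\in\mathcal H$ satisfies*
$$\sum_{\lambda\in\Lambda_B}\frac1{w(\lambda)|B'(\lambda)|}<\infty .$$

**Theorem B** (Bakan [B1, Theorem 4.1] for $p\ge1$; [B2] for $p>0$). *$\mathcal P$ is dense in $L^p(\mu)$ if and only if $d\mu=w^p\,d\nu$ for some finite positive measure $\nu$ and some weight $w$ such that $\mathcal P$ is dense in $C_w^0$.*

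Bakan and Ruscheweyh [BR] treated density for all $p$ simultaneously. Bakan and Prestin [BP] showed that $w$ can be taken smooth and positive if $\mathcal P$ is dense in $L^p(\langle x\rangle^n\mu)$ for all $n$. Poltoratski [P1] gave a short proof of Theorem B and restated Theorem A in terms of sequences. A recent account is [P3].

In all these works the weight is built from the approximating polynomials, so it is available only once density is known. The resulting test for non-density must be run over *all* weights $w$ with $1/w\in L^p(\mu)$. The older criteria of Riesz, Hamburger and Levin (see [B1, Chapter II]) involve global extremal problems over polynomials of all degrees.

Borichev and Sodin [BS] proved a direct analogue of Theorem A for $p\ge1$ and discrete measures with $\sum_{x\in E}\langle x\rangle^{-A}<\infty$ for some $A$; see also [P1]. For these measures, non-density is equivalent to
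$$\big(\mu(\{\lambda\})^{-1/p}|B'(\lambda)|^{-1}\big)_{\lambda\in\Lambda_B}\in\ell^q\quad\text{for some }B\in\mathcal H. \tag{1}$$
Bakan [B3] showed that this analogue fails when the support is too dense. It clearly cannot hold for measures without atoms.

### New results

Fix any $a>1$, for example $a=2$, and put $\theta(x)=\frac18\langle x\rangle^{-a}$. For $B\in\mathcal H$ and $\lambda\in\Lambda_B$, set
$$d_\lambda=\operatorname{dist}(\lambda,\Lambda_B\setminus\{\lambda\}),\qquad I_\lambda=I\big(\lambda,\theta(\lambda)d_\lambda\big).$$
These intervals are pairwise disjoint. Their lengths are bounded, since $d_\lambda=O(\langle\lambda\rangle)$.

Next define
$$m_\mu(x)=\inf_{T\in\mathcal P,\ \deg T<\langle x\rangle}\ \mu\Big\{t\in I(x,1):\ |T(t)|\ge\tfrac12|T(x)|\Big\},$$
$$w_\mu=\big(m_\mu+e^{-|x|}\big)\mathbf 1_E,\qquad W_\mu=\langle x\rangle^5w_\mu .$$
These functions do not depend on $p$. Their values at $x$ depend only on the restriction of $\mu$ to $[x-1,x+1]$.

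**Theorem 1.** *For every $\mu$ and every $0<p<\infty$, the following are equivalent.*

* **(i)** *$\mathcal P$ is not dense in $L^p(\mu)$.*
* **(ii)** *For some $B\in\mathcal H$,* $\ \big(\mu(I_\lambda)^{-1/p}|B'(\lambda)|^{-1}\big)_{\lambda\in\Lambda_B}\in\ell^q$.
* **(iii)** *For some $B\in\mathcal H$,* $\ \big(w_\mu(\lambda)^{-1/p}|B'(\lambda)|^{-1}\big)_{\lambda\in\Lambda_B}\in\ell^q$.

**Theorem 2.** *For every $\mu$, the function $W_\mu$ is a weight, and $d\mu=W_\mu\,d\nu$ with $\nu$ finite. For every $0<p<\infty$,*
$$\mathcal P\text{ dense in }C^0_{W_\mu^{1/p}}\ \Longrightarrow\ \mathcal P\text{ dense in }L^p(\mu)\ \Longrightarrow\ \mathcal P\text{ dense in }C^0_{w_\mu^{1/p}} .$$
*The three statements are equivalent if $E$ is not the zero set of a function in $\mathcal H$. In particular, they are equivalent whenever $E$ is not a discrete sequence of zero density.*

So, outside that discrete case, Theorem B holds with the single explicit weight $w=W_\mu^{1/p}$. Theorem 1 has no exceptional case, and condition (ii) contains no weight at all. To my knowledge, both theorems are new for general measures for every $p$, including $p=2$.

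**Corollary 3.** *The Hamburger moment problem for $\mu$ is indeterminate if and only if some $B\in\mathcal H$ satisfies*
$$\sum_{\lambda\in\Lambda_B}\frac1{(1+\lambda^2)\,\mu(I_\lambda)\,B'(\lambda)^2}<\infty .$$

**Corollary 4.** *Let $\tau$ be another positive measure with finite moments, possibly singular with respect to $\mu$, and let $0<r<\infty$. Suppose that $\mu(I)^{1/p}\le C\tau(I)^{1/r}$ for all compact intervals $I$. If $\mathcal P$ is dense in $L^r(\langle x\rangle^{2r}\tau)$, then it is dense in $L^p(\mu)$.*

### Methods and credit

The main ingredients are two finite-dimensional estimates for measures with no regularity, Lemmas 5 and 8. The first uses the leave-one-out argument familiar from learning theory; $m_\mu$ is a variant of Tukey's halfspace depth. The second chooses interpolation nodes at random with Vandermonde weights, as in volume sampling.

Section 3 is a quantitative version of the zero-perturbation lemmas in [B1, BP]. That exponentially small errors are harmless is an idea of Sodin [S]. Masses of intervals around a sequence appear, for the type problem for exponentials, in Poltoratski [P2].

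## 2. Standard tools

Besides Theorem A, we use two classical facts about $B\in\mathcal H$.

**(F1)** (Jensen, Hadamard, Lindelöf; [L, Chapter I].) The number of zeros in $[-R,R]$ is $o(R)$, so $\sum_\lambda\langle\lambda\rangle^{-s}<\infty$ for $s>1$. The sums $\sum_{0<|\lambda|\le R}1/\lambda$ are bounded. Locally uniformly,
$$B(z)=cz^j\lim_{R\to\infty}\prod_{0<|\lambda|\le R}(1-z/\lambda),\qquad j\in\{0,1\}.$$

**(F2)** ([B1, Corollary 3.1 and §4.1], [BS].) For every $P\in\mathcal P$,
$$\sum_{\lambda}\frac{P(\lambda)}{B'(\lambda)}=0,\qquad P(z)=\sum_\lambda\frac{P(\lambda)}{B'(\lambda)}\,\frac{B(z)}{z-\lambda}.$$

**Adding zeros.** Suppose that $B\in\mathcal H$, that $\Lambda_B\subset E$, and that $E$ is not the zero set of a function in $\mathcal H$. Multiplying $B$ by a real polynomial with new simple real zeros keeps it in $\mathcal H$. Hence $E\setminus\Lambda_B$ is infinite.

Given $k$, we may therefore add $k+1$ zeros from $E\setminus\Lambda_B$. For all but finitely many $\lambda$, this multiplies $|B'(\lambda)|$ by at least $\langle\lambda\rangle^k$ and leaves $I_\lambda$ unchanged. All the resulting intervals have positive mass, because their centres lie in $E$.

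**Taylor approximation.** For entire $f$ and $0<\varepsilon\le\frac12$, put
$$[f]_\varepsilon=\sup_{z\in\mathbb C}|f(z)|e^{-\varepsilon|z|}.$$
Let $x\in\mathbb R$, let $N\ge|x|$ be an integer, and let $T$ be the Taylor polynomial of $f$ of order $N$ at $x$. Cauchy's estimates on $|z-x|=3$ give
$$\max_{I(x,1)}|f-T|\le 3^{-N}e^{(|x|+3)/2}[f]_\varepsilon\le5e^{-N/2}[f]_\varepsilon. \tag{2}$$

Constants $C,c>0$ may change from line to line. They never depend on the polynomial being estimated. We use $|s+t|^p\le2^p(|s|^p+|t|^p)$ without comment. Finally, $J_n=[n,n+1)$ for $n\in\mathbb Z$.

## 3. Proof that (ii) implies (i)

Let $B$ satisfy (ii). Choose points $t_\lambda\in I_\lambda$, with $t_\lambda=\lambda$ for all but finitely many $\lambda$. Then
$$D(z)=B(z)\prod_\lambda\frac{z-t_\lambda}{z-\lambda}$$
belongs to $\mathcal H$. We claim that
$$C^{-1}|B'(\lambda)|\le|D'(t_\lambda)|\le C|B'(\lambda)|, \tag{3}$$
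with $C$ independent of $\lambda$ and of the chosen points.

By (F1), with $\gamma$ running over $\Lambda_B\setminus\{\lambda\}$,
$$\frac{D'(t_\lambda)}{B'(\lambda)}=\lim_{R\to\infty}\prod_{|\gamma|\le R}(1+\alpha_\gamma-\beta_\gamma),\qquad \alpha_\gamma=\frac{t_\lambda-\lambda}{\lambda-\gamma},\quad \beta_\gamma=\frac{t_\gamma-\gamma}{\lambda-\gamma}.$$
Here $|\alpha_\gamma|\le\theta(\lambda)\le\frac18$ and $|\beta_\gamma|\le\theta(\gamma)\le\frac18$. Therefore (F1) gives
$$\sum_\gamma|\beta_\gamma|\le C,\qquad \sum_{|\gamma|\le2\langle\lambda\rangle}|\alpha_\gamma|\le C\langle\lambda\rangle\theta(\lambda)\le C.$$

For $|\gamma|>2\langle\lambda\rangle$ we have $1/(\lambda-\gamma)=-1/\gamma+O(\langle\lambda\rangle\gamma^{-2})$. Also $|t_\lambda-\lambda|\le C$, the symmetric partial sums of $1/\gamma$ are bounded, and $\sum_{|\gamma|>r}\gamma^{-2}\le C/r$ for $r\ge1$. Hence $\sum_{|\gamma|\le R}\alpha_\gamma$ and $\sum_\gamma\alpha_\gamma^2$ are uniformly bounded. Since $|\log(1+u)-u|\le u^2$ for $|u|\le\frac14$, the claim (3) follows.

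Fix $\lambda_0\in\Lambda_B$. Applying (F2) to $D$ and using (3), we get
$$|P(t_{\lambda_0})|\le C\sum_{\lambda\ne\lambda_0}\frac{|P(t_\lambda)|}{|B'(\lambda)|},\qquad P\in\mathcal P.$$
Let $t_{\lambda_0}$ maximize $|P|$ on $I_{\lambda_0}$. For the other zeros with $|\lambda|\le R$, let $t_\lambda$ minimize $|P|$ on $I_\lambda$, and leave the remaining zeros in place. Since $\sum|P(\lambda)/B'(\lambda)|<\infty$, letting $R\to\infty$ gives
$$\max_{I_{\lambda_0}}|P|\le C\sum_{\lambda\ne\lambda_0}\frac{\|P\mathbf 1_{I_\lambda}\|_p}{\mu(I_\lambda)^{1/p}|B'(\lambda)|}\le C\,\|P\mathbf 1_{\mathbb R\setminus I_{\lambda_0}}\|_p .$$
The last step uses (ii) together with Hölder's inequality if $p>1$, and with $\ell^p\subset\ell^1$ if $p\le1$.

Since $\mu(I_{\lambda_0})>0$, this inequality shows that no sequence of polynomials converges to $\mathbf 1_{I_{\lambda_0}}$ in $L^p(\mu)$. ∎

## 4. The explicit weight

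**Lemma 5.** *Let $\sigma$ be a finite positive measure on $\mathbb R$, let $N\ge1$ be an integer, and let $s>0$. Let $F$ be a Borel set such that for each $x\in F$ some polynomial $T$ of degree at most $N$ satisfies*
$$\sigma\{t:|T(t)|\ge\tfrac12|T(x)|\}<s .$$
*Then $\sigma(F)\le12N^2s$.*

*Proof.* Put $M=2N^2+1$, so that $M\le 2^{2N}$. Given real numbers $t_1,\dots,t_{2M}$, call an index $j$ *good* if
$$|T(t_j)|\le2\max_{i\ne j}|T(t_i)|\quad\text{whenever }\deg T\le N.$$
This is a closed condition on $(t_1,\dots,t_{2M})$.

At least $M$ indices are good. If the list has at most $M$ distinct values, then at least $M$ indices carry a repeated value, and these are good.

Otherwise, choose $M$ indices maximizing the absolute value of the Vandermonde determinant. By maximality, the associated Lagrange polynomials have modulus at most $1$ at every $t_j$. Interpolating $T^{2N}$, whose degree is less than $M$, we get
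$$|T(t_j)|^{2N}\le M\max_{i\text{ chosen}}|T(t_i)|^{2N}.$$
So the $M$ indices that were not chosen are good.

Now assume $\sigma(F)>0$, and draw the $t_i$ independently with law $\sigma|_F/\sigma(F)$. By symmetry, the index $1$ is good with probability at least $\frac12$.

On the other hand, fix $t_1\in F$ and take the polynomial $T$ that the hypothesis provides for $x=t_1$. If $1$ is good, then some $t_i$ with $i>1$ lies in $\{|T|\ge\frac12|T(t_1)|\}$. This has probability at most $2Ms/\sigma(F)$. Hence $\sigma(F)\le4Ms\le12N^2s$. ∎

**Proposition 6.** *The following hold.*

* **(W1)** *$w_\mu$ is a weight, it is positive exactly on $E$, and $w_\mu(x)\ge\mu(\{x\})$.*
* **(W2)** *$\int d\mu/W_\mu<\infty$.*
* **(W3)** *If $\deg T<\langle x\rangle$, then $m_\mu(x)|T(x)|^p\le2^p\int_{I(x,1)}|T|^p\,d\mu$.*

*Proof.* Clearly $\mu(\{x\})\le m_\mu(x)\le\mu(I(x,1))$, and the right side decays faster than any power.

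For fixed $T$, the set $\{(x,t):|t-x|\le1,\ 2|T(t)|\ge|T(x)|\}$ is closed. By Fatou's lemma, the $\mu$-measure of its section at $x$ is upper semicontinuous in $x$. The condition $\deg T<\langle x\rangle$ is open in $x$. So the infimum $m_\mu$ is upper semicontinuous. As $E$ is closed, (W1) follows.

Property (W3) is Chebyshev's inequality.

If $x\in J_n$, then $J_n\subset I(x,1)$, and the degrees allowed in $m_\mu(x)$ are at most $\langle n\rangle$. Lemma 5 with $\sigma=\mu|_{J_n}$ gives
$$\mu\{x\in J_n:m_\mu(x)<s\}\le12\langle n\rangle^2s .$$
On $E\cap J_n$ we have $w_\mu\ge m_\mu$ and $1/w_\mu\le e^{\langle n\rangle}$. Therefore
$$\int_{J_n}\frac{d\mu}{w_\mu}\le\mu(J_n)+12\langle n\rangle^2\int_1^{e^{\langle n\rangle}}\frac{du}u=\mu(J_n)+12\langle n\rangle^3 .$$
Dividing by $\langle n\rangle^5$ and summing over $n$ proves (W2). ∎

Put $d\nu=d\mu/W_\mu$. Then $\|f\|_p\le\nu(\mathbb R)^{1/p}\|f\|_{W_\mu^{1/p}}$. Compactly supported continuous functions are dense in $L^p(\mu)$, so
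$$\mathcal P\text{ dense in }C^0_{W_\mu^{1/p}}\ \Longrightarrow\ \mathcal P\text{ dense in }L^p(\mu). \tag{4}$$

By (4) and Theorem A, condition (i) implies that
$$w_\mu(\lambda)|B'(\lambda)|^p\ge c\langle\lambda\rangle^{-5}\quad(\lambda\in\Lambda_B)\qquad\text{for some }B\in\mathcal H. \tag{5}$$
Condition (iii) also implies (5), with the same $B$.

A function $B$ satisfying (5) has $\Lambda_B\subset E$. Since $B'$ has zero exponential type, (5) forces $w_\mu(\lambda)\ge2e^{-|\lambda|}$ for large $|\lambda|$. Thus
$$w_\mu(\lambda)\le2m_\mu(\lambda)\quad\text{for all but finitely many }\lambda\in\Lambda_B. \tag{6}$$

## 5. A growth estimate

**Proposition 7.** *Assume (5). For every $\varepsilon\in(0,\frac12]$ there are an integer $k\ge0$ and a constant $C$ such that*
$$[P]_\varepsilon\le C\|\langle x\rangle^kP\|_p,\qquad P\in\mathcal P. \tag{7}$$

*Proof.* By the maximum principle,
$$\Big|\frac{B(z)}{z-\lambda}\Big|\le\max_{|\zeta-z|\le2}|B(\zeta)|\le Ce^{\varepsilon|z|},$$
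uniformly in $\lambda\in\Lambda_B$. So (F2) gives $[f]_\varepsilon\le C\sum_\lambda|f(\lambda)/B'(\lambda)|$ for $f\in\mathcal P$.

Put $b=5/p$. Apply (W3) to the Taylor polynomial of $f$ at $\lambda$ of order $\lceil|\lambda|\rceil$, which is less than $\langle\lambda\rangle$. Together with (2), (5) and (6), this gives, for large $|\lambda|$,
$$\begin{aligned}\Big|\frac{f(\lambda)}{B'(\lambda)}\Big|&\le C\langle\lambda\rangle^{b}\Big(\|f\mathbf 1_{I(\lambda,1)}\|_p+e^{-|\lambda|/2}[f]_\varepsilon\Big)\\&\le C\langle\lambda\rangle^{-2}\|\langle x\rangle^{b+2}f\|_p+C\langle\lambda\rangle^be^{-|\lambda|/2}[f]_\varepsilon .\end{aligned}$$

Take $f=QP$, where $Q(z)=\prod_{|\lambda|\le R}(z-\lambda)$ and $R$ is large. Then
$$[QP]_\varepsilon\le C\|\langle x\rangle^{b+2}QP\|_p+C[QP]_\varepsilon\sum_{|\lambda|>R}\langle\lambda\rangle^be^{-|\lambda|/2},$$
with $C$ independent of $R$. Fix $R$ so large that the last term is at most $\frac12[QP]_\varepsilon$, and absorb it into the left side.

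Finally, $|Q|\ge1$ outside a disc, so the maximum principle gives $[P]_\varepsilon\le C[QP]_\varepsilon$. This proves (7). ∎

## 6. Construction of the intervals

The next lemma bounds the $L^p$ norm of a polynomial by its values at a few nodes. Each node is weighted only by the mass that lies much closer to it than the other nodes do.

**Lemma 8.** *Let $\sigma$ be a positive measure whose support $S$ is a finite subset of an interval of length $1$. Let $Z$ be a set of at most two points, disjoint from $S$. Suppose that each point of $S$ is at distance at least $\delta\in(0,1]$ from every other point of $S\cup Z$. Let $N\ge1$ be an integer and $0<\eta\le1/N$.*

*Then there is a set $X\subset S$ with $\#X\le N+1$ such that, whenever $\deg T\le N$,*
$$\int|T|^p\,d\sigma\le C_p\,\frac{N^{p+2}\log(e/\delta)}{\eta}\sum_{x\in X}\sigma\big(I(x,\eta d(x))\big)\,|T(x)|^p .$$
*Here $d(x)=\min\{1,\operatorname{dist}(x,(X\cup Z)\setminus\{x\})\}$, and $C_p$ depends only on $p$.*

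*Proof.* If $\#S\le N+1$, take $X=S$. Otherwise choose $(x_0,\dots,x_N)\in S^{N+1}$ at random, with probability proportional to
$$\prod_{i<j}|x_i-x_j|^p\,\prod_i\sigma(\{x_i\}).$$
The chosen points are distinct.

Fix $j$ and condition on the other points. Write $Y=\{x_i:i\ne j\}$ and $\omega_j(t)=\prod_{y\in Y}(t-y)$. The conditional law of $x_j$ is
$$d\pi_j=|\omega_j|^p\,d\sigma\Big/\int|\omega_j|^p\,d\sigma .$$

On $S\setminus Y$, the function $d_Y(t)=\operatorname{dist}(t,Y\cup Z)$ takes values in $[\delta,1]$. For each integer $0\le l\le\log_2(1/\delta)$, the set where $2^{-l-1}<d_Y\le2^{-l}$ is covered by $N+2$ intervals of length $2^{1-l}$. Cut each of these into $\lceil4/\eta\rceil$ equal pieces. This yields a partition of $S\setminus Y$, depending only on $Y$, into at most
$$K=(N+2)\lceil4/\eta\rceil\big(1+\log_2(1/\delta)\big)$$
classes. Each class $G$ satisfies $G\subset I(t,\eta d_Y(t))$ for every $t\in G$.

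Let $G_j$ be the class containing $x_j$. The probability that $\pi_j(G_j)<1/(2(N+1)K)$ is at most $1/(2(N+1))$. By the union bound, there is a configuration $X=\{x_0,\dots,x_N\}$ for which
$$\pi_j(G_j)\ge\frac1{2(N+1)K}\qquad\text{for every }j.$$

Let $\ell_j=\omega_j/\omega_j(x_j)$ be its Lagrange polynomials. We have $G_j\subset I(x_j,\eta d(x_j))$, and on this interval $|\ell_j|\le(1+\eta)^N\le e$. Hence
$$\int|\ell_j|^p\,d\sigma\le2(N+1)K\int_{G_j}|\ell_j|^p\,d\sigma\le2e^p(N+1)K\,\sigma\big(I(x_j,\eta d(x_j))\big).$$
It remains to integrate the inequality $|T|^p\le(N+1)^p\sum_j|T(x_j)|^p|\ell_j|^p$. ∎

**Proposition 9.** *Suppose that (7) holds with $\varepsilon=\frac12$. Then there are $A,c>0$ and $B\in\mathcal H$ with $\Lambda_B\subset E$ such that*
$$\mu(I_\lambda)|B'(\lambda)|^p\ge c\langle\lambda\rangle^{-A},\qquad\lambda\in\Lambda_B. \tag{8}$$

*Proof.* Write $[P]=[P]_{1/2}$.

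**Step 1: discretization at an exponentially small scale.** For $\kappa\in(0,1]$, to be fixed below, put
$$h(y)=\kappa e^{-|y|},\qquad U(y)=(y-h(y),\,y+h(y)),$$
$$\rho(y)=\frac{2^{-a}}{18}\,\theta(y)h(y),\qquad s(y)=\mu\big(I(y,\rho(y))\big).$$
The function $s$ is upper semicontinuous, is positive on $E$, and tends to $0$ at infinity.

Choose $y_1,y_2,\dots$ successively so that $y_j$ maximizes $s$ on the closed set $E\setminus\bigcup_{i<j}U(y_i)$. Stop if this set is empty. Let $S=\{y_j\}$.

Distinct $y,y'\in S$ satisfy $|y-y'|\ge\min\{h(y),h(y')\}$. Since $h\le1$, and $h$ changes by a factor at most $e$ over a unit distance, it follows that
$$|y-y'|\ge h(y)/3. \tag{9}$$
So $S$ is locally finite, and the intervals $I(y,\rho(y))$, $y\in S$, are pairwise disjoint.

The intervals $U(y_j)$ cover $E$. Indeed, if the process does not stop, then $s(y_j)\to0$, whereas an uncovered $y\in E$ would satisfy $0<s(y)\le s(y_j)$ for all $j$.

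Let $A_j=(E\cap U(y_j))\setminus\bigcup_{i<j}U(y_i)$. On $A_j$ we have $s\le s(y_j)$ and $\rho\ge c\langle y_j\rangle^{-a}h(y_j)$. Cut $U(y_j)$ into at most $C\langle y_j\rangle^a$ intervals shorter than this lower bound. Each of them that meets $A_j$ has mass at most $s(y_j)$. Thus
$$\mu(A_j)\le C\langle y_j\rangle^as(y_j).$$

Cauchy's estimate gives $|P'(t)|\le Ce^{|t|/2}[P]$. Hence $|P-P(y_j)|\le C\kappa[P]$ on $U(y_j)$. Splitting the integral in (7) over the sets $A_j$, we obtain
$$[P]^p\le C\sum_{y\in S}\langle y\rangle^{kp+a}s(y)|P(y)|^p+C\kappa^p[P]^p\int\langle x\rangle^{kp}\,d\mu ,$$
with $C$ independent of $\kappa$. Fix $\kappa$ so small that the last term is at most $\frac12[P]^p$. With $\sigma_n=\sum_{y\in S\cap J_n}s(y)\delta_y$, this gives
$$[P]^p\le C\sum_{n\in\mathbb Z}\langle n\rangle^{kp+a}\int|P|^p\,d\sigma_n. \tag{10}$$

**Step 2: selection of the nodes.** Let $L\ge1$ be an integer, to be fixed below. Apply Lemma 8 to $\sigma_n$ with
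$$N=N_n=\langle n\rangle+L,\qquad\eta=\eta_n=\tfrac1{16}N_n^{-a},\qquad\delta=\tfrac13\kappa e^{-\langle n\rangle}.$$
For $Z$ take the nearest point of $S\setminus J_n$ on each side of $J_n$, when it exists. The separation hypothesis follows from (9).

We obtain sets $X_n\subset S\cap J_n$ and numbers $d(x)$ for $x\in X_n$. Put $X=\bigcup_nX_n$. By (9) and the choice of $Z$,
$$h(x)/3\le d(x)\le\operatorname{dist}(x,X\setminus\{x\}),\qquad x\in X. \tag{11}$$
Define
$$v(x)=\mu\big(I(x,\theta(x)d(x))\big),\qquad x\in X.$$

Let $x\in X_n$. Since $\langle x\rangle\le N_n$, we have $\eta_n\le\theta(x)/2$. For $y\in S\cap J_n$ we have $\theta(y)\le2^a\theta(x)$ and $h(y)\le3h(x)$, so
$$\rho(y)\le\theta(x)h(x)/6\le\theta(x)d(x)/2.$$
Thus the disjoint intervals $I(y,\rho(y))$ with $y\in S\cap J_n$ and $|y-x|\le\eta_nd(x)$ all lie in $I(x,\theta(x)d(x))$. Consequently
$$\sigma_n\big(I(x,\eta_nd(x))\big)\le v(x).$$
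Lemma 8 therefore yields
$$\int|T|^p\,d\sigma_n\le CN_n^{p+a+3}\sum_{x\in X_n}v(x)|T(x)|^p,\qquad\deg T\le N_n,$$
with $C$ independent of $n$ and $L$.

Apply this to the Taylor polynomial of $P$ of order $N_n$ at $n$. We use (2), the bound $\#X_n\le N_n+1$, and the fact that $\sigma_n(\mathbb R)$ and $v(x)$ are at most $\mu(\mathbb R)$. The result is
$$\int|P|^p\,d\sigma_n\le CN_n^{p+a+4}\Big(\sum_{x\in X_n}v(x)|P(x)|^p+e^{-pN_n/2}[P]^p\Big).$$
Insert this in (10) and put $b=kp+p+2a+4$. Then
$$[P]^p\le C\sum_nN_n^b\sum_{x\in X_n}v(x)|P(x)|^p+C[P]^p\sum_nN_n^be^{-pN_n/2}. \tag{12}$$
The last sum tends to $0$ as $L\to\infty$, and $C$ does not depend on $L$. Fix $L$ so large that the last term is at most $\frac12[P]^p$.

**Step 3: application of Theorem A.** Put $u(x)=(\langle x\rangle^{b+3}v(x))^{1/p}$ on $X$, and $u=0$ elsewhere. This is a weight, because $X$ is locally finite and $v(x)\le\mu(I(x,1))$. Since $L$ is now fixed, $\#X_n\le N_n+1\le C\langle n\rangle$. So (12) gives
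$$|P(i)|\le e^{1/2}[P]\le C\|P\|_u,\qquad P\in\mathcal P.$$

It follows that $\mathcal P$ is not dense in $C^0_{(1+x^2)u}$. Otherwise there would be polynomials $P_j\to1/(1+x^2)$ in that space. Then $R_j=1-(1+x^2)P_j$ would satisfy $\|R_j\|_u\to0$ and $R_j(i)=1$.

Theorem A now gives $B\in\mathcal H$ with $\Lambda_B\subset X\subset E$ and $(1+\lambda^2)u(\lambda)|B'(\lambda)|\ge c$. By (11) we have $d(\lambda)\le d_\lambda$, so $v(\lambda)\le\mu(I_\lambda)$. This proves (8). ∎

## 7. Measures on the zero set of a Hamburger function

The polynomial losses in (5) and (8) can be removed by adding zeros, unless $E$ is itself the zero set of a function in $\mathcal H$. For $p\ge1$, that case is covered by Borichev and Sodin [BS]. We include a proof valid for all $p>0$.

**Proposition 10.** *If $E=\Lambda_{B_0}$ for some $B_0\in\mathcal H$, and $\mathcal P$ is not dense in $L^p(\mu)$, then (1) holds.*

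*Proof.* The function $u(x)=\mu(\{x\})^{1/p}$ is a weight. If $\mathcal P$ is not dense in $C^0_u$, then Theorem A gives (1), because $\ell^1\subset\ell^q$. So assume that $\mathcal P$ is dense in $C_u^0$.

Take an integer $k\ge1/p$. Since $\sum_{x\in E}\langle x\rangle^{-2}<\infty$, we have $\|(1+x^2)^{-k}f\|_p\le C\|f\|_u$. Approximating compactly supported continuous functions, we see that $(1+x^2)^{-k}\mathcal P$ is dense in $L^p(\mu)$. This space contains $\mathcal P$ with finite codimension.

In a Hausdorff topological vector space, the sum of a closed subspace and a finite-dimensional subspace is closed. So the closure of $\mathcal P$ has finite, nonzero codimension in $L^p(\mu)$. Hence a nonzero continuous functional annihilates $\mathcal P$, even when $p<1$. Since $(\ell^p)^*=\ell^q$, there are real numbers $c_\lambda$, $\lambda\in E$, not all zero, with
$$\big(c_\lambda/u(\lambda)\big)\in\ell^q,\qquad\sum_\lambda c_\lambda P(\lambda)=0\quad(P\in\mathcal P). \tag{13}$$
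By Lagrange interpolation, the set $\Gamma=\{\lambda:c_\lambda\neq0\}$ is infinite. Consider the meromorphic function
$$G(z)=\sum_{\lambda\in\Gamma}\frac{c_\lambda}{z-\lambda}.$$

Suppose that $G(z_0)=0$, and put $c'_\lambda=c_\lambda/(\lambda-z_0)$ on $\Gamma$. Then
$$\sum c'_\lambda P(\lambda)=\sum c_\lambda\frac{P(\lambda)-P(z_0)}{\lambda-z_0}-P(z_0)G(z_0)=0,\qquad \sum\frac{c'_\lambda}{z-\lambda}=\frac{G(z)}{z-z_0}.$$
If $G$ had two zeros, counted with multiplicity, we could do this twice. We would get a nonzero sequence $c''$ annihilating $\mathcal P$, with $c''_\lambda/u(\lambda)=O(\langle\lambda\rangle^{-2})$. Its real or imaginary part would define a nonzero continuous functional on $C^0_u$ vanishing on $\mathcal P$, contrary to our assumption.

So $G$ has at most one zero, and by symmetry such a zero is real. Dividing it out preserves (13). We may therefore assume that $G$ has no zeros.

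Then $B=1/G$ is a real entire function. Its zeros are simple and form the set $\Gamma$, and $1/B'(\lambda)=c_\lambda=O(u(\lambda))$.

The function $B_0G=\sum c_\lambda B_0(z)/(z-\lambda)$ is entire of zero exponential type, by the first estimate in the proof of Proposition 7. An entire quotient of two functions of zero exponential type has zero exponential type, since its Nevanlinna characteristic is $o(r)$. Hence $B=B_0/(B_0G)$ belongs to $\mathcal H$, and (13) gives (1). ∎

## 8. Proofs of the main results

### Proof of Theorem 1

The implication (ii)⇒(i) was proved in Section 3.

**(i)⇒(ii) and (i)⇒(iii).** Suppose first that $E$ is the zero set of a function in $\mathcal H$. Proposition 10 gives (1). This implies (ii) and (iii), because $\mu(I_\lambda)$ and $w_\mu(\lambda)$ are both at least $\mu(\{\lambda\})$.

Now suppose that $E$ is not such a set. We saw in Section 4 that (i) implies (5). Adding enough zeros to the function in (5), as in Section 2, makes the sequence in (iii) $O(\langle\lambda\rangle^{-2})$. It then lies in $\ell^1\subset\ell^q$.

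By Propositions 7 and 9, condition (5) also yields a function with zeros in $E$ that satisfies (8). Adding enough zeros to that function gives (ii) in the same way.

**(iii)⇒(i).** Let $B$ satisfy (iii), and suppose that $\mathcal P$ is dense in $L^p(\mu)$. Since (5) holds, we have (7) with $\varepsilon=\frac16$ and some $k$.

Let $V$ be the closure of $(1+x^2)^k\mathcal P$ in $L^p(\mu)$. By density of $\mathcal P$, its codimension is at most $2k$. By (7), every element of $V$ equals $(1+x^2)^kf$ almost everywhere, for some entire $f$ with $[f]_{1/6}<\infty$.

The set $E\supset\Lambda_B$ is unbounded. So there are disjoint compact intervals $K_1,K_2$ with $\dim L^p(\mu|_{K_j})>2k$. For each $j$, the space $V$ then contains a nonzero element that vanishes almost everywhere outside $K_j$. The corresponding entire function $f_j\not\equiv0$ vanishes on $E\setminus K_j$.

It follows that $E$ is locally finite. Jensen's formula on the disc of radius $eR$ gives
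$$\#(E\cap[-R,R])\le \tfrac e6R+O(\log R)<R/2\quad\text{for large }R.$$

Hence, for large $\lambda\in\Lambda_B$, some polynomial of degree less than $\langle\lambda\rangle$ equals $1$ at $\lambda$ and vanishes at the other points of $E\cap I(\lambda,1)$. By (6) and (W3),
$$w_\mu(\lambda)\le2m_\mu(\lambda)\le2^{p+1}\mu(\{\lambda\})\le2^{p+1}\mu(I_\lambda).$$
The finitely many remaining intervals $I_\lambda$ have positive mass, since $\Lambda_B\subset E$. So $B$ satisfies (ii). By Section 3, $\mathcal P$ is not dense, a contradiction. ∎

### Proof of Theorem 2

The representation $d\mu=W_\mu\,d\nu$ follows from Proposition 6, and the first implication is (4).

If $\mathcal P$ is not dense in $C^0_{w_\mu^{1/p}}$, then Theorem A gives (iii), and hence (i). This proves the second implication.

Finally, suppose that $E$ is not the zero set of a function in $\mathcal H$, and that $\mathcal P$ is not dense in $C^0_{W_\mu^{1/p}}$. Theorem A gives $B\in\mathcal H$ with $\Lambda_B\subset E$ and
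$$\sum_\lambda\frac1{\langle\lambda\rangle^{5/p}w_\mu(\lambda)^{1/p}|B'(\lambda)|}<\infty .$$
Adding zeros from $E$ removes the factor $\langle\lambda\rangle^{5/p}$. By Theorem A, $\mathcal P$ is not dense in $C^0_{w_\mu^{1/p}}$. So the three statements are equivalent. ∎

### Proofs of the corollaries

By M. Riesz's theorem (see [Be]), $\mu$ is determinate if and only if $\mathcal P$ is dense in $L^2((1+x^2)\mu)$. Apply Theorem 1 to the measure $(1+x^2)\mu$. Since the intervals $I_\lambda$ have bounded length, $1+x^2$ is comparable to $1+\lambda^2$ on $I_\lambda$. This gives Corollary 3.

For Corollary 4, suppose that $\mathcal P$ is not dense in $L^p(\mu)$, and take $B$ from (ii). Then the sequence $\tau(I_\lambda)^{-1/r}|B'(\lambda)|^{-1}$ is bounded. For the measure $\langle x\rangle^{2r}\tau$ and the exponent $r$, the sequence in (ii) is therefore $O(\langle\lambda\rangle^{-2})$. By Theorem 1, $\mathcal P$ is not dense in $L^r(\langle x\rangle^{2r}\tau)$. ∎

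## 9. Two remarks

**A closed formula for $p=2$.** After Proposition 6, only properties (W1)–(W3) of the weight were used. Let $E_n$ be the support of $\mu|_{[n,n+1]}$. When $E_n$ is nonempty, let $K_n$ be the sum of the squares of the orthonormal polynomials of this restriction of degree at most $\langle n\rangle$. For $x\in E_n$,
$$\frac1{K_n(x)}=\min\Big\{\int_{[n,n+1]}T^2\,d\mu:\ \deg T\le\langle n\rangle,\ T(x)=1\Big\},$$
and $\int_{[n,n+1]}K_n\,d\mu\le\langle n\rangle+1$. These two facts give (W1)–(W3) for $p=2$ with $m_\mu$ replaced by $\sum_n\mathbf 1_{E_n}/K_n$. So for $p=2$, Theorems 1 and 2 also hold with this weight, which is built from local Christoffel functions.

**Simpler intervals do not work.** One cannot replace $I_\lambda$ in (ii) by $I(\lambda,e^{-c|\lambda|})$. Since $B'$ has zero type, the condition would then fail for every measure with bounded density. This includes $e^{-\sqrt{|x|}}\,dx$, for which polynomials are classically not dense in $L^2$.

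Nor can one use $I(\lambda,\langle\lambda\rangle^{-A})$ for any $A\ge0$. Take $\mu=\sum_{k\ge1}e^{-k^3}\delta_{2^k}$. By (F1), every $B\in\mathcal H$ with zeros in $E$ satisfies $|B'(2^k)|\le e^{Ck^2}$ at its zeros. So (iii) fails, and $\mathcal P$ is dense in every $L^p(\mu)$.

Now let $B(z)=\prod(1-z/\gamma)$ have $k^2$ equally spaced zeros across $[2^k,2^k+2^{-A(k+1)}]$ for each $k\ge2$. For $\lambda$ in the $k$-th group, with $k$ large, the contributions to $\log|B'(\lambda)|$ are as follows:

* the groups $l\le k-2$ contribute at least $\sum_l l^2(k-l-2)\log2\ge ck^4$;
* the $k$-th group contributes at least $-Ck^3$;
* the remaining groups contribute at least $-Ck^2$.

Thus $B\in\mathcal H$. Since $\mu(I(\lambda,\langle\lambda\rangle^{-A}))\ge e^{-k^3}$, the modified condition holds, although polynomials are dense.
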